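# One Volterra equation determines a Brownian first-passage law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaimungal, Kreinin and Valov found a family of Volterra equations $(B_p)$, $p<1$, for the first-passage law of Brownian motion. They proved uniqueness among continuous densities for $C^1$ boundaries with controlled derivative at zero. We show that for $p<0$ each equation characterizes the law among all finite positive measures, for every continuous boundary that is not hit instantly. For $0\le p<1$ the same holds under a one-sided Hölder-$\frac12$ condition, whose optimal constant is given by the largest zero of the parabolic cylinder function $D_p$. In these ranges we determine exactly when uniqueness extends to signed measures. For the inverse problem, we show that for every atomless law the nonlinear equation $(B_{-1})$ has an essentially unique solution among all Borel functions.

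## 1. Results

Let $W$ be a standard Brownian motion, $g(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and $\Phi$ the standard normal distribution function. For a continuous $b:(0,T]\to\mathbb R$ put
$$\tau=\inf\{t\in(0,T]:W_t\le b(t)\},\qquad \inf\emptyset=\infty .$$
Call $b$ *regular* if $\tau>0$ a.s. Let $F$ be the law of $\tau$ restricted to $(0,T)$. For regular $b$ we have $W_\tau=b(\tau)$ on $\{\tau<\infty\}$, so $F$ has no atoms. Define
$$K_p(t,x)=(2\pi)^{-1/2}\,t^{-(p+1)/2}e^{-x^2/4t}D_p(x/\sqrt t).$$
The equations of [9] are
$$K_p(t,-b(t))=\int_{(0,t)}K_p\big(t-s,\,b(s)-b(t)\big)\,\mu(ds).\tag{$B_p$}$$
For given $b$, a *solution* is a finite signed measure $\mu$ on $(0,T)$ such that, for every $t\in(0,T)$, the integral converges absolutely and equality holds. Since $K_0=g$, $(B_0)$ is Fortet's equation. Equation $(B_{-1})$ reads
$$\Phi\Big(\frac{b(t)}{\sqrt t}\Big)=\int_{(0,t)}\Phi\Big(\frac{b(t)-b(s)}{\sqrt{t-s}}\Big)\mu(ds).$$

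### Previous results

Peskir [12] derived the equations with negative integer index for continuous boundaries. Jaimungal, Kreinin and Valov [9, Corollary 1] showed that $F$ solves $(B_p)$:

- for $p\le-1$ if $b$ is continuous;
- for $-1<p\le0$ if $b$ is differentiable;
- for $0<p<1$ if $b$ is $C^1$.

Their Theorem 3 gives uniqueness among continuous densities when $b\in C^1(0,T]$ and $|b'(t)|=O(t^{-\varepsilon})$ for some $\varepsilon<\frac12$.

For $p=0$, Taillefumier and Magnasco [14] obtain uniqueness among continuous densities for Hölder boundaries of exponent greater than $\frac12$; see also Lee [11]. The recent work [7] on related equations for diffusions assumes $C^1$ boundaries. So does the uniqueness theorem of Christensen, Fischer and Hallmann [6] for the associated Fredholm equation.

In the inverse problem $F$ is given and $b$ is sought. It has a unique semicontinuous solution [1, 4, 8]. Whether the integral equation has other solutions is a separate question. Cheng, Chen, Chadam and Saunders [5] studied this for the classical kernels and continuous candidate boundaries. Ekström and Janson [8] characterized the boundary by an integral equation when $F$ has a positive density. In view of these works, we claim no novelty for the case of $(B_{-1})$ with continuous $b$ and atomless positive $\mu$.

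### New results

Define the one-sided modulus
$$\ell(b)=\lim_{\delta\downarrow0}\ \sup_{\substack{0<s<t\le T\\ t-s\le\delta}}\frac{(b(t)-b(s))^+}{\sqrt{t-s}}\in[0,\infty].$$
For $0<p<1$ let $-c_p$ be the largest real zero of $D_p$. We check in Section 2 that $0<c_p<\infty$. Put $c_0=\infty$. Let
$$J=\{s\in(0,T): h\mapsto b(s+h)-b(s)\text{ is a regular boundary}\}.$$
These are the times at which $b$ drops faster than Brownian motion can follow.

**Theorem 1.** *Let $b$ be continuous and regular. Suppose that $p<0$, or that $0\le p<1$ and $\ell(b)<c_p$.*

*(a) $F$ solves $(B_p)$ and is its only positive solution.*

*(b) Every signed solution with $|\mu|(J)=0$ equals $F$. The set $J$ is Lebesgue-null, so if $f\in L^1(0,T)$ and $f(s)\,ds$ is a solution, then $f$ is the density of $F$.*

*(c) $F$ is the only signed solution if and only if $J=\emptyset$.*

*For $p=0$, the assertion about $L^1$ solutions holds without any condition on $\ell(b)$.*

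*The thresholds are optimal. For each $0\le p<1$, (a) fails for some $b$ with $\ell(b)=c_p$. For $p\ge1$, it fails for a constant boundary.*

The boundaries in [9, Theorem 3] have $\ell(b)=0$. So do all Hölder boundaries of exponent greater than $\frac12$ and all nonincreasing boundaries.

Now let $F$ be any atomless measure on $(0,\infty)$ of mass at most one, and write $F(t)=F((0,t])$. We use the following result of [8] (Section 2 and the section on continuity, after reflection). There is an upper semicontinuous $b_F:(0,\infty)\to[-\infty,\infty]$, unique on $\{t:F(t)<1\}$, whose first-passage time $\tau$ has law $F$ on $(0,\infty)$ and is a.s. positive. Moreover $W_\tau=b_F(\tau)$ a.s. on $\{\tau<\infty\}$.

**Theorem 2.** *A Borel function $b:(0,\infty)\to\mathbb R$ satisfies $(B_{-1})$ with $\mu=F$ for $F$-a.e. $t$ if and only if $b=b_F$ $F$-a.e.*

Here $F$ may be singular or have gaps. No continuity, boundedness or initial condition is imposed on $b$.

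We give two applications. Corollary 5 removes the smoothness assumption from [6]. Corollary 7 proves convergence of an Euler scheme for the inverse problem for every atomless law.

The proofs use the martingales of [9], time-reversed Brownian motion as in [8], and total positivity in the sense of Karlin and McGregor [10]. The link between zeros of parabolic cylinder functions and square-root boundaries goes back to Breiman [2].

## 2. Preliminaries

### The kernels

We use standard properties of $D_p$ [3]. For $\alpha>0$,
$$K_{-\alpha}(t,x)=\frac1{\Gamma(\alpha)}\int_0^\infty\theta^{\alpha-1}g(t,x+\theta)\,d\theta .\tag{1}$$
Also $K_p=-\partial_xK_{p-1}$. We have $D_p(z)\sim z^pe^{-z^2/4}$ as $z\to+\infty$. For $p<1$, $p\ne0$, we have $D_p(z)\sim\sqrt{2\pi}\,\Gamma(-p)^{-1}|z|^{-1-p}e^{z^2/4}$ as $z\to-\infty$. Hence
$$|K_p(t,x)|\le C_p(\sqrt t+|x|)^{-1-p},\qquad -1\le p<1.\tag{2}$$
By (1), and by differentiation when $0\le p<1$,
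$$K_p(t+h,\cdot)=g(h,\cdot)*K_p(t,\cdot),\qquad p<1.\tag{3}$$

For $p\le0$, $D_p$ is positive. For $0<p<1$, the recurrence $D_p=zD_{p-1}+(1-p)D_{p-2}$ shows that $D_p>0$ on $[0,\infty)$, while $D_p<0$ near $-\infty$. Thus $0<c_p<\infty$. If $c<c_p$, joint continuity in $(p,z)$ gives a $q\in(p,1)$ with $D_q>0$ on $[-c,\infty)$.

### Two Brownian facts

**(F1)** If $h_n\downarrow0$ and $C\in\mathbb R$, then a.s. $W_{h_n}<-C\sqrt{h_n}$ infinitely often.

This follows from Fatou's lemma and Blumenthal's zero-one law. Consequently every regular boundary satisfies $b(t)/\sqrt t\to-\infty$ as $t\downarrow0$.

In particular, $b$ has right derivative $-\infty$ at every point of $J$. The points where a finite function has an infinite right derivative form a Lebesgue-null set [13, Ch. IX, §4]. So $J$, which is Borel by Fubini's theorem, is null.

**(F2)** For continuous $b$, the events $\{W\ge b\text{ on }(0,t]\}$ and $\{W>b\text{ on }(0,t]\}$ agree a.s. [4, 8].

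Indeed, for rational $r\in(0,t)$, the variable $\min_{[r,t]}(W-b)$ is the sum of $W_r$ and an independent variable. It is therefore a.s. nonzero.

### Optional stopping

**Lemma 3.** *Let $B$ be a Brownian motion from $x$, let $S>0$, and let $a:(0,S)\to\mathbb R$. Let $\rho$ be a stopping time such that $B_r\ge a(r)$ whenever $0<r<S$ and $r\le\rho$. Put $z(r)=a(r)/\sqrt{S-r}$. Assume one of the following, with limits taken as $r\uparrow S$:*

1. *$p<0$ and $\limsup a(r)\ge0$;*
2. *$p=0$ and $\limsup z(r)>-\infty$;*
3. *$0<p<1$ and $\liminf z(r)>-c_p$.*

*Then $K_p(S,x)=E[K_p(S-\rho,B_\rho);\rho<S]$, and the expectation converges absolutely.*

*Proof.* By (3), $M^p_r=K_p(S-r,B_r)$ is a martingale on $[0,S)$. So
$$K_p(S,x)=E[M^p_\rho;\rho\le r]+E[M^p_r;\rho>r].\tag{4}$$

*Case 1.* By (1), $M^p$ is closed by the variable $|B_S|^{-p-1}1_{\{B_S<0\}}/\Gamma(-p)$. This vanishes on $\{\rho\ge S\}$. Apply optional stopping at $\rho\wedge S$.

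*Case 2.* Choose $r_n\uparrow S$ with $z(r_n)\ge-C$. The ratio $M^0_r/M^0_0$ is the density, on $[0,r]$, of the Brownian bridge ending at $(S,0)$. So the last term of (4) at $r=r_n$ is at most $M_0^0$ times the bridge probability that $B_{r_k}\ge-C\sqrt{S-r_k}$ for all $k\le n$. Near its starting time, the reversed bridge is absolutely continuous with respect to Wiener measure. By (F1) this probability tends to $0$. The other term of (4) converges monotonically.

*Case 3.* Choose $c<c_p$ and $r_0$ such that $z\ge-c$ on $[r_0,S)$. Choose $q\in(p,1)$ with $D_q>0$ on $[-c,\infty)$. By the asymptotics at $+\infty$, $0<D_p\le CD_q$ on that half-line. Therefore
$$0\le M^p_r\le C(S-r)^{(q-p)/2}M^q_r\qquad(r_0\le r<S,\ r\le\rho).$$
In particular $M^q_\rho\ge0$ on $\{r_0<\rho<S\}$, and optional stopping gives $E[M^q_r;\rho>r]\le E|M^q_{r_0}|$. So the last term of (4) tends to $0$. In the other term, the part $\{\rho\le r_0\}$ is integrable and the rest converges monotonically. ∎

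A *backward Brownian motion from $(t,y)$* is a process $Y_r=y+W'_{t-r}$, $0\le r\le t$, where $W'$ is a standard Brownian motion. Stopping times and martingales for $Y$ refer to decreasing $r$.

## 3. Heat potentials that vanish below the boundary

For a finite signed measure $\mu$ on $(0,T)$ put
$$u(t,y)=g(t,y)-\int_{(0,t)}g(t-s,y-b(s))\,\mu(ds).$$
Off the graph of $b$, this function is smooth and solves $u_t=\frac12u_{yy}$. Moreover $u(t,\cdot)\in L^1(\mathbb R)$ and
$$\int u(t,y)\,dy=1-\mu((0,t)).\tag{5}$$

**Proposition 4.** *Let $b$ be continuous and regular. Suppose $u(t,y)=0$ whenever $0<t<T$ and $y<b(t)$. If $\mu\ge0$, or if $|\mu|(J)=0$, then $\mu=F$.*

*Proof.* **Step 1: a formula above the boundary.** For $0\le s<t$ and $y>b(t)$ let
$$Q(s,x;t,y)=g(t-s,y-x)\,P\big(X\ge b\text{ on }(s,t]\big),$$
where $X$ is a Brownian bridge from $(s,x)$ to $(t,y)$. Put $q_0(t,y)=Q(0,0;t,y)$, and put $q_s(t,y)=Q(s,b(s);t,y)$ for $s>0$. By (F2),
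$$\int_{b(t)}^\infty q_0(t,y)\,dy=P(\tau>t).\tag{6}$$

Let $Y$ be a backward Brownian motion from $(t,y)$. Set $\sigma=\sup\{r\in(0,t):Y_r\le b(r)-\varepsilon\}$, with $\sup\emptyset=0$. Splitting the bridge according to whether it meets $b-\varepsilon$ gives
$$g(t-s,y-x)=E[g(\sigma-s,Y_\sigma-x);\sigma>s]+g(t-s,y-x)P\big(X>b-\varepsilon\text{ on }(s,t]\big).$$
Take this identity at $(s,x)=(0,0)$ and subtract its $\mu$-integral over the points $(s,b(s))$. Fubini's theorem applies because $g(t-s,y-b(s))$ is bounded in $s$. The expectations combine to $E[u(\sigma,Y_\sigma);\sigma>0]$, which is zero by hypothesis. Letting $\varepsilon\downarrow0$ gives
$$u(t,y)=q_0(t,y)-\int_{(0,t)}q_s(t,y)\,\mu(ds),\qquad y>b(t).\tag{7}$$

If $s\in(0,T)\setminus J$, then by Blumenthal's law and (F2), Brownian motion from $(s,b(s))$ immediately goes strictly below $b$. The bridge does too, so $q_s=0$. If $|\mu|(J)=0$, then (5)–(7) give $\mu((0,t))=P(\tau\le t)$ for all $t$, as required.

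From now on assume $\mu\ge0$. Then (5)–(7) give
$$1-\mu((0,t))\le P(\tau>t).\tag{8}$$
We prove the reverse inequality.

**Step 2: $u(t,\cdot)/q_0(t,\cdot)$ is nondecreasing on $(b(t),\infty)$.** For $0<s<t$, the Markov property gives
$$q_0(t,y)=\int_{b(s)}^\infty q_0(s,x)Q(s,x;t,y)\,dx .$$
Here $Q>0$ by the support theorem for the bridge. Taking $s$ so small that $P(\tau>s)>0$ shows that $q_0(t,y)>0$.

For $x_1\le x_2$ and $b(t)<y_1\le y_2$ we have
$$Q(s,x_1;t,y_1)Q(s,x_2;t,y_2)\ge Q(s,x_1;t,y_2)Q(s,x_2;t,y_1).$$
Indeed, Gaussian kernels satisfy this inequality. By the Cauchy–Binet formula it is preserved when kernels are composed over half-lines. It therefore holds when the constraint $X\ge b$ is imposed only at finitely many times. Refining dyadic partitions gives it for $Q$, since $X$ and $b$ are continuous.

Take $x_1=b(s)$ and integrate over $x_2>b(s)$ against $q_0(s,x_2)$. This shows that $q_s(t,\cdot)/q_0(t,\cdot)$ is nonincreasing. The claim follows from (7).

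**Step 3: $u\ge0$ above the boundary.** Suppose $u(t,y_0)<0$ with $y_0>b(t)$. By Step 2, $u(t,\cdot)<0$ on $(b(t),y_0]$. Also $u(t,\cdot)=0$ below $b(t)$. Fix $h\in(0,T-t)$. Since $\mu\ge0$, for $y<b(t+h)$ we have
$$0=u(t+h,y)\le\int g(h,y-x)u(t,x)\,dx .$$
Divide by $g(h,y-y_0)$ and let $y\to-\infty$. The ratio $g(h,y-x)/g(h,y-y_0)$ tends to $\infty$ for $x<y_0$. Once $y\le y_0$, it is at most $1$ for $x\ge y_0$. So the right side tends to $-\infty$, a contradiction.

**Step 4: conclusion.** Until $Y$ meets $b$, the process $u(r,Y_r)$ is a nonnegative local martingale. By Fatou's lemma, for $0<r<t$ and $y>b(t)$,
$$u(t,y)\ge E\big[u(r,Y_r);\,Y>b\text{ on }[r,t]\big].$$
Let $\pi(x)$ be the probability that Brownian motion from $(r,x)$ stays strictly above $b$ on $[r,t]$. Integrate in $y$ and use the reversibility of Brownian motion with respect to Lebesgue measure:
$$1-\mu((0,t))\ge\int u(r,x)\pi(x)\,dx\ge\int g(r,x)\pi(x)\,dx-\mu((0,r))\ge P(\tau>t)-\mu((0,r)).$$
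Letting $r\downarrow0$ gives equality in (8). ∎

## 4. Proof of Theorem 1

**$F$ is a solution.** Apply Lemma 3 with $B=W-b(t)$, $S=t$, $\rho=\tau$ and $a(r)=b(r)-b(t)$. Here $a(r)\to0$ and $\liminf z\ge-\ell(b)$.

**From the boundary to the region below it.** Let $\mu$ be a signed solution and put
$$U_p(t,y)=K_p(t,-y)-\int_{(0,t)}K_p(t-s,b(s)-y)\,\mu(ds).$$
Thus $U_p(t,b(t))=0$. Fix $y<b(t)$, let $Y$ be a backward Brownian motion from $(t,y)$, and set $\sigma=\sup\{r\in(0,t):Y_r\ge b(r)\}$. For $(s,x)=(0,0)$, and for $(s,x)=(s,b(s))$ with $0<s<t$, we claim that
$$K_p(t-s,x-y)=E\big[K_p(\sigma-s,x-b(\sigma));\sigma>s\big].\tag{9}$$
This is Lemma 3 with
$$B_h=x-Y_{t-h},\quad S=t-s,\quad \rho=t-\sigma,\quad a(h)=x-b(t-h).$$
For $s>0$ we again have $a\to0$ and $\liminf z\ge-\ell(b)$. For $s=0$ we have $z\to+\infty$, by regularity of $b$.

Next we check that (9) can be integrated against $\mu$. First,
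$$\int_{(0,t)}|K_p(t-s,b(s)-y)|\,|\mu|(ds)<\infty.$$
For $p\ge0$ this follows from (2). For $p<0$ it follows from the absolute convergence in $(B_p)$, as we now verify. If $p\le-1$, then (1) shows that $K_p(t,\cdot)$ is nonincreasing, so the integrand is at most its value at $y=b(t)$. If $-1<p<0$, the bound (2) again suffices.

Second, $K_p(r-s,b(s)-b(r))$ is bounded below on $0<s<r\le T$. For $p\le0$ it is positive. For $p>0$ it is positive when $r-s$ is small, because $\ell(b)<c_p$, and it is bounded by (2) otherwise.

These two facts and (9) give absolute integrability with respect to $|\mu|\otimes P$. Fubini's theorem yields
$$U_p(t,y)=E[U_p(\sigma,b(\sigma));\sigma>0]=0,\qquad y<b(t).\tag{10}$$

**Reduction to $u=U_0$.** If $0<p<1$, then $U_p=\partial_yU_{p-1}$ on $y<b(t)$, and $U_{p-1}(t,y)\to0$ as $y\to-\infty$. Both facts follow from (2) and dominated convergence. So (10) also holds with index $p-1<0$.

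It remains to treat an index $-\alpha<0$. Let
$$I^\alpha v(y)=\frac1{\Gamma(\alpha)}\int_{-\infty}^y(y-x)^{\alpha-1}v(x)\,dx.$$
By (1), $U_{-\alpha}(t,\cdot)=I^\alpha u(t,\cdot)$ on $(-\infty,b(t))$, with absolute convergence. Write $\alpha=n+\beta$, with $n\ge0$ an integer and $0<\beta\le1$. Differentiating $I^nI^\beta u=0$ exactly $n$ times gives $I^\beta u=0$ a.e. on this half-line. Since $u(t,\cdot)\in L^1$, applying $I^{1-\beta}$ when $\beta<1$ gives $I^1u=0$ there. By continuity, $u(t,y)=0$ for all $y<b(t)$.

Proposition 4 now proves (a), (b) and the "if" part of (c).

**The converse in (c).** Let $s\in J$. Let $G$ be the first-passage law to $b$ of Brownian motion started at $(s,b(s))$. The existence part, applied to the shifted boundary, says that $\delta_s-G$ solves the homogeneous equation. So $F+\kappa(\delta_s-G)$ solves $(B_p)$ for every real $\kappa$.

**The case $p=0$ without a condition on $\ell(b)$.** Lemma 3 gives (9) for $s>0$ unless $(b(s+h)-b(s))/\sqrt h\to+\infty$. Such points $s$ have infinite right derivative, so they form a null set. Hence (10) holds for absolutely continuous $\mu$, and Proposition 4 applies.

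**Optimality.** Take $T=2$.

*Uniqueness fails at the threshold.* Let $0<p<1$ and $b(t)=-1+c_p\sqrt{(t-1)^+}$, so that $\ell(b)=c_p$. Since $b$ has a finite left derivative everywhere, Lemma 3 shows that $F$ solves $(B_p)$. But $K_p(t-1,b(1)-b(t))=0$ for all $t>1$. Hence $F+\delta_1$ is a second positive solution.

*Existence fails at the threshold.* Let $0<p<1$ and $b(t)=-c_p\sqrt{(1-t)^+}$. Again $\ell(b)=c_p$. At $t=1$ the kernel vanishes identically, while the left side is $K_p(1,0)>0$. So there is no solution.

*The case $p=0$.* Let $b(t)=-((1-t)^+)^{1/3}$, so that $\ell(b)=\infty$. Take $\mu=F$ and $t=1$. The two sides of $(B_0)$ differ by $g(1,0)$ times the probability that a standard Brownian bridge stays above $b$ on $(0,1)$. This probability is positive, by the law of the iterated logarithm at time $1$ and the support theorem.

*The case $p\ge1$.* For $b\equiv-1$ the kernel is a constant multiple of $(t-s)^{-(p+1)/2}$. It is either identically zero or not integrable against $F$, which has a positive continuous density. The left side is not identically zero, so $F$ is not a solution. ∎

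### The Fredholm equation

**Corollary 5.** *Let $b:(0,\infty)\to\mathbb R$ be continuous and regular, with $b(t)\ge-M-dt$ for some $M,d\ge0$. Let $\mu$ be a positive measure on $(0,\infty)$, or let $\mu(ds)=f(s)\,ds$ with $f$ of any sign. Suppose that for all large $\alpha$,*
$$\int_0^\infty e^{-\alpha b(s)-\alpha^2s/2}\,\mu(ds)=1,$$
*with absolute convergence. Then $\mu$ is the first-passage law.*

*Proof.* A regular boundary is bounded above on bounded intervals, so $|\mu|$ is finite on them. Fix $y<-M$. For $\lambda>0$ put $k=\sqrt{2\lambda+d^2}$ and $\alpha=k+d$. The Laplace transform of the heat kernel gives, for $x+d\,s>y$,
$$\int_s^\infty e^{-\lambda t}g(t-s,\,y-d\,t-x)\,\mathrm dt=k^{-1}e^{\alpha y}e^{-\alpha x-\alpha^2s/2}.$$
So the continuous function $t\mapsto u(t,y-d\,t)$ has zero Laplace transform for large $\lambda$, and therefore vanishes. As a solution of the heat equation, $u(t,\cdot)$ is real-analytic on $(-\infty,b(t))$. It thus vanishes on this whole half-line. Apply Proposition 4 for every $T$. ∎

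## 5. Proof of Theorem 2

We prove a stronger statement, in which the boundary may be multivalued. For a positive measure $m$ on $(0,\infty)\times\mathbb R$ of mass at most one, put
$$V_m(t,y)=\Phi\Big(\frac y{\sqrt t}\Big)-\int_{\{s<t\}}\Phi\Big(\frac{y-x}{\sqrt{t-s}}\Big)m(ds,dx).$$

**Proposition 6.** *Let $F$ be an atomless measure on $(0,\infty)$ of mass at most one. There is exactly one $m$ with time marginal $F$ such that $V_m=0$ $m$-a.e. It is the image $m_F$ of $F$ under $t\mapsto(t,b_F(t))$.*

Theorem 2 follows by applying this to the image of $F$ under $t\mapsto(t,b(t))$.

*Proof.* The measure $m_F$ is the law of $(\tau,W_\tau)$ on $\{\tau<\infty\}$. The strong Markov property gives $V_{m_F}(t,y)=P(W_t\le y,\tau>t)$, which vanishes for $y\le b_F(t)$. This proves existence.

Let $m$ be any measure as in the statement, and write $V=V_m$. We have $|V|\le1$. Since $F$ is atomless, dominated convergence shows that $V$ is continuous on $(0,\infty)\times[-\infty,\infty]$, with $V(t,-\infty)=0$. If $Z$ is standard normal and $0<r\le t$, then
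$$V(t,y)=E\,V(r,y+\sqrt{t-r}\,Z)-\int_{\{r\le s<t\}}\Phi\Big(\frac{y-x}{\sqrt{t-s}}\Big)dm.\tag{11}$$

Set $V(0,y)=1_{\{y>0\}}$. For a backward Brownian motion $Y$ from $(t,y)$, the process
$$V(r,Y_r)-\int_{\{r<s<t\}}1_{\{x<Y_s\}}\,dm$$
is a bounded martingale, by (11). It is a.s. continuous, including at $r=0$, because $|V(r,y)-\Phi(y/\sqrt r)|\le F(r)$ and $Y_0\ne0$. Thus for every stopping time $\zeta\in[0,t]$ of $Y$,
$$V(t,y)=E\,V(\zeta,Y_\zeta)-E\int_{\{\zeta<s<t\}}1_{\{x<Y_s\}}\,dm.\tag{12}$$

**Step 1: the positive part $V^+(t,\cdot)$ is nondecreasing.** Define
$$A(t)=\max_{-\infty\le y_1\le y_2\le\infty}\big(V(t,y_1)-V^+(t,y_2)\big).$$
The function $A$ is continuous and $0\le A(t)\le F(t)$. We show that whenever $A(t)>0$,
$$A(t)\le A(t-h)+o(h)\qquad(h\downarrow0).\tag{13}$$

Let $(y_1,y_2)$ attain $A(t)>0$. Then $V(t,y_1)>0$ and $-\infty<y_1<y_2\le\infty$. Choose $0<\delta<\min(t,y_2-y_1)$ such that $V>0$ on $[t-\delta,t]\times[y_1-\delta,y_1+\delta]$. Let $0<h<\delta$ and $r=t-h$. Define a point $(r_*,z)$ as follows.

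- If $V>0$ on $[r,t]\times[y_1,\infty]$, take $(r_*,z)=(t,y_2)$.
- Otherwise take a point of this compact set at which $V\le0$, with $r_*$ minimal.

In both cases
$$z\ge y_1+\delta,\qquad V(r_*,z)\le V^+(t,y_2),\qquad V>0\text{ on }[r,r_*)\times[y_1-\delta,\infty].$$
Put $\xi=y_1+\sqrt h\,Z$ and $\xi'=z+\sqrt{r_*-r}\,Z$. Outside an event of probability $o(h)$ we have $\xi<y_1+\delta/2<\xi'$.

Suppose $r_*=r$. Then $V(r,z)\le0$, so $V(r,\cdot)\le A(r)$ on $[-\infty,z]$. By (11),
$$A(t)\le V(t,y_1)\le E\,V(r,\xi)\le A(r)+o(h).$$

Suppose $r_*>r$, and put $\kappa=F(r_*)-F(r)$. The measure $m$ is carried by $\{V=0\}$, so its mass $\kappa$ during $[r,r_*)$ lies in $\{x<y_1-\delta\}$. By (11),
$$V(t,y_1)\le E\,V(r,\xi)-\kappa\,\Phi(\delta/\sqrt h),\qquad V(r_*,z)\ge E\,V(r,\xi')-\kappa.$$
Subtracting gives
$$A(t)\le V(t,y_1)-V(r_*,z)\le E\big[V(r,\xi)-V(r,\xi')\big]+o(h).$$
When $\xi<y_1+\delta/2<\xi'$ we have $V(r,\xi')>0$, so the difference in brackets is at most $A(r)$. This proves (13).

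Now suppose $A(t_1)>\varepsilon t_1$ for some $t_1,\varepsilon>0$. Since $A(0+)=0$, the function $A(t)-\varepsilon t$ attains a positive maximum on $(0,t_1]$. At a maximum point, $A(t)\ge A(t-h)+\varepsilon h$, contradicting (13). Hence $A\equiv0$. In particular,
$$V(t,x)=0,\ \ V(t,y)>0\quad\Longrightarrow\quad x<y.\tag{14}$$

**Step 2: $V\ge0$.** We first show that, for real $x,y$,
$$V(t,x)=0,\ \ V(t,y)<0\quad\Longrightarrow\quad x>y.\tag{15}$$
Suppose instead that $x<y$. Choose $h\in(0,t)$ with $V(r,y)<0$ for $r\in[t-h,t]$. By Step 1, $V\le0$ on $[t-h,t]\times(-\infty,y]$. Run a backward Brownian motion from $(t,x)$ until it reaches level $y$ or time $t-h$. It reaches level $y$ with positive probability, so (12) gives $V(t,x)<0$. This contradiction proves (15).

If $V(t,y)<0$ at some point, run $Y$ from $(t,y)$ and let $\zeta$ be the first time at which $V(r,Y_r)\ge0$. This occurs by time $0$. By (15), the integral in (12) vanishes. So $V(t,y)\ge0$, a contradiction.

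**Step 3: comparison.** Let $m_1,m_2$ be two measures as in the statement, with functions $V_1,V_2$. Suppose $V_1(t,y)>V_2(t,y)$. Run $Y$ from $(t,y)$ until the first time $\zeta$ at which $V_1\le V_2$. This again occurs by time $0$.

For $\zeta<s<t$ we have $V_1(s,Y_s)>V_2(s,Y_s)\ge0$. By (14),
$$\int_{\{\zeta<s<t\}}1_{\{x<Y_s\}}\,dm_1=F(t)-F(\zeta)\ge\int_{\{\zeta<s<t\}}1_{\{x<Y_s\}}\,dm_2.$$
Then (12) gives $V_1(t,y)\le V_2(t,y)$, a contradiction. By symmetry, $V_1=V_2$. Finally, $m_i=-(\partial_t-\frac12\partial_y^2)\partial_yV_i$ as distributions on $\{t>0\}$, so $m_1=m_2$. ∎

**Remark.** The analogue of Theorem 2 is false for every $p\in(-1,1)$. Put $\gamma=(p+1)/2$ and consider the probability measure
$$F(ds)=\frac{\sin\pi\gamma}{\pi}\,\frac{(s-1)^{\gamma-1}}{s}\,1_{\{s>1\}}\,ds.$$
The substitution $v=t(s-1)/(s(t-1))$ gives $\int_1^t(t-s)^{-\gamma}F(ds)=t^{-\gamma}$. So $b\equiv0$ satisfies $(B_p)$ for all $t>1$. But $b_F=0$ $F$-a.e. would force $b_F(1)\ge0$ by upper semicontinuity, and hence $F(1)\ge\frac12$. We do not know whether the analogue holds for $p<-1$.

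## 6. A convergent scheme for every atomless law

Zucca and Sacerdote [15] discretized $(B_{-1})$ by the Euler method and analysed the error for sufficiently regular boundaries. We use their scheme with exact cell masses as weights and a specified choice of root.

Let $F$ be atomless with $F(T)<1$. For a partition $0=t_0<\dots<t_N=T$ put $w_i=F(t_i)-F(t_{i-1})$, and ignore cells with $w_i=0$. Define $\beta_i$ recursively as the largest root $y$ of
$$\Phi\Big(\frac y{\sqrt{t_i}}\Big)-\sum_{j<i}w_j\,\Phi\Big(\frac{y-\beta_j}{\sqrt{t_i-t_j}}\Big)=\frac{w_i}2.\tag{16}$$
A largest root exists, since the left side is continuous with limits $0$ at $-\infty$ and $1-F(t_{i-1})\ge w_i$ at $+\infty$.

**Corollary 7.** *Along any sequence of partitions with mesh tending to zero, the step functions $b_n=\sum_i\beta_i1_{(t_{i-1},t_i]}$ converge to $b_F$ in $F$-measure on $(0,T]$.*

*Proof.* Let $m_n=\sum_iw_i\delta_{(t_i,\beta_i)}$, $V_n=V_{m_n}$ and $\omega_n=\max_iw_i$. Then $\omega_n\to0$, and (16) says $V_n(t_i,\beta_i)=w_i/2$.

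Between knots, $V_n$ evolves by the heat semigroup. Just after $t_i$ it drops by $w_i$ on $(\beta_i,\infty)$, where it was at least $w_i/2$ by maximality of $\beta_i$. By induction, $V_n\ge-\omega_n/2$. Evaluating at time $T+1$ gives
$$m_n\{x\le y\}\le2\Phi\big(y/\sqrt{T+1}\big)+\omega_n .$$
Also (16) gives $\Phi(\beta_i/\sqrt{t_i})\le F(T)<1$, so the $\beta_i$ are uniformly bounded above. Hence $(m_n)$ is tight on $[0,T]\times\mathbb R$.

Let $m$ be a subsequential weak limit. Its time marginal is $F|_{(0,T]}$. Suppose $(t_n',y_n)\to(t,y)$ with $t>0$. The integrands defining $V_n(t'_n,y_n)$ are bounded and converge locally uniformly off the $m$-null line $\{s=t\}$. So $V_n(t'_n,y_n)\to V_m(t,y)$ along the subsequence.

Every point of the support of $m$ is a limit of atoms of $m_n$, and $|V_n|\le\omega_n/2$ at those atoms. Thus $V_m=0$ $m$-a.e. The restriction of $m_F$ to $\{s\le T\}$ has the same property and the same marginal. By Proposition 6 it equals $m$, so the whole sequence converges to it.

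For continuous $\varphi$ on $[0,T]$, uniform continuity now gives
$$\int_0^T\big(1\wedge|b_n-\varphi|\big)\,dF\longrightarrow\int_0^T\big(1\wedge|b_F-\varphi|\big)\,dF.$$
Choosing $\varphi$ arbitrarily close to $b_F$ in $F$-measure completes the proof. ∎
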